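\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\Mv}{\mathrm{Mv}}

\title{Abstract Processes and Conflicts in Arbitrary Place/Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Abstract Processes and Conflicts in Arbitrary P/T Systems}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A BD-process of a Petri net is a class of Goltz--Reisig processes that differ only in the choice among indistinguishable tokens. Van Glabbeek, Goltz and Schicke-Uffmann proved that a structural conflict net has a largest BD-process iff it is conflict-free. Here we treat arbitrary place/transition systems. We characterise the nets that have a largest BD-process, and deduce that every conflict-free net has one, whatever its cardinality. This answers a question of those authors. The converse fails, and we show that no other way of identifying Goltz--Reisig processes can repair it. We therefore introduce C-processes, which agree with BD-processes on structural conflict nets and on conflict-free nets. An arbitrary net has a largest C-process iff it is conflict-free.
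\end{abstract}

\section{Introduction}

This paper concerns the principle that a Petri net should have exactly one complete run precisely when it has no choices to make. Goltz \cite{Gol86} proposed this principle as a test for notions of an abstract process of a place/transition system in which tokens have no identity.

The processes of Goltz and Reisig \cite{GR83}, or \emph{GR-processes}, fail the test, because they record which token a transition takes from a place. Best and Devillers \cite{BD87} remove this information by a swapping equivalence, whose classes are called \emph{BD-processes}. Van Glabbeek, Goltz and Schicke-Uffmann \cite{GGS11,GGS21} showed that BD-processes pass the test on \emph{structural conflict nets}, in which transitions with a common preplace never fire in one step: such a net has a largest BD-process iff it is conflict-free. Outside this class, each of the two implications has left a problem open.

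For the implication from conflict-freeness to a largest process, the strongest earlier result is that of \cite{GGS22}: a \emph{countable} net without binary conflicts has a largest BD-process. That paper shows that countability cannot be dropped from this statement, and leaves open whether an uncountable net without any conflicts has a largest BD-process. Its method represents a process by a single firing sequence, and so is confined to countable nets.

The other implication is false. In an example of Ochma\'nski, recalled in Section~\ref{sec-C}, three transitions compete for two tokens, and yet all maximal GR-processes are swapping equivalent. Both \cite{GGS21} and \cite{GGS22} raise the problem of finding a notion of run that gives this net several complete runs, while giving a conflict-free net only one.

We solve both problems. Our results are the following.
\begin{itemize}
\item A net has a largest BD-process iff it is \emph{confluent} and \emph{well supplied} (Theorems~\ref{thm-nec} and~\ref{thm-suf}). Confluence says that any two finite BD-processes have a common extension. The second condition says that a place adjacent to $\kappa>\aleph_0$ firable transitions can still be marked after any set of fewer than $\kappa$ places has been emptied.
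\item Every conflict-free net has a largest BD-process. This follows from a statement that also contains the main theorem of \cite{GGS22} (Theorem~\ref{thm-cf}).
\item No quotient of the GR-processes that respects isomorphism and prefixes passes Goltz's test (Proposition~\ref{pr-nogo}). The \emph{C-processes} defined here pass it on all nets (Theorem~\ref{thm-C}). On structural conflict nets and on conflict-free nets they are order isomorphic to BD-processes (Theorem~\ref{thm-cons}). The main theorem of \cite{GGS21} is thus a special case of a theorem about all nets.
\end{itemize}

C-processes are built from multisets of transition occurrences. This idea occurs in Mazurkiewicz's multitrees \cite{Maz89} and in the configuration structures of van Glabbeek and Plotkin \cite{GP95}. As in the traces of Hoogers, Kleijn and Thiagarajan \cite{HKT95}, concurrency depends on the state. Mazurkiewicz takes confluent sets of multisets as processes. We ask for more: whatever a process offers in a state must be possible \emph{in one step}. This resembles determinism of concurrent strategies \cite{Win12}.

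Sections~\ref{sec-nets}--\ref{sec-conflict} contain the definitions and some known facts. Sections~\ref{sec-nec} and~\ref{sec-suf} prove the characterisation, and Section~\ref{sec-cf} applies it to conflict-free nets. Section~\ref{sec-C} introduces C-processes, and Section~\ref{sec-cons} compares them with BD-processes. We use the axiom of choice throughout.

\section{Place/transition systems}\label{sec-nets}

A \emph{multiset} over $X$ is a function $X\to\mathbb N$. Inclusion, sum and difference are pointwise, and $\cup$ is the pointwise maximum. The multiset $A\res Z$ agrees with $A$ on $Z$ and is zero elsewhere. For a finite word $\sigma$, we write $\bar\sigma$ for the multiset of its letters and $\sigma\res U$ for its subword of letters from $U$. Our nets are those of \cite{GGS21}.

\begin{definition}\rm
A \emph{net} $N=(S,T,F,M_0)$ has disjoint sets $S$ of \emph{places} and $T$ of \emph{transitions}, arc weights $F:(S\times T)\cup(T\times S)\to\mathbb N$, and an \emph{initial marking} $M_0\in\mathbb N^S$. For each $t\in T$ the multisets $\pre t=F(\cdot,t)$ and $t^\bullet=F(t,\cdot)$ are finite, and $\pre t$ is non-empty.
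\end{definition}

The notations $\pre G$ and $G^\bullet$ extend additively to finite multisets $G$ of transitions. Such a \emph{step} $G$ is \emph{enabled} at a marking $M\in\mathbb N^S$ if $\pre G\subseteq M$, and firing it yields $M-\pre G+G^\bullet$. A word \emph{fires from} $M$ if its letters can be fired in turn, starting at $M$. A \emph{firing sequence} is a finite word that fires from $M_0$. The marking after it depends only on its multiset of letters, and is called \emph{reachable}.

Transitions that occur in no firing sequence affect neither processes nor conflicts. \emph{We assume throughout that they have been deleted.} A place and a transition are \emph{neighbours} if there is an arc between them in either direction. The \emph{degree} $\deg(s)$ of a place is the cardinality of its set of neighbours. The finite set of neighbours of the letters of a word $\sigma$ is denoted by $\pl(\sigma)$.

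\section{Processes of place/transition systems}

\subsection{GR-processes and BD-processes}

\begin{definition}\rm
A \emph{(GR-)process} of $N$ is an acyclic net with arc weights at most~$1$, whose places (\emph{conditions}) and transitions (\emph{events}) are labelled by places and transitions of $N$, respectively, such that
\begin{itemize}
\item each condition has at most one incoming and at most one outgoing arc;
\item the \emph{initial} conditions, those without an incoming arc, form its initial marking, and their labels form the multiset $M_0$;
\item the labels of the pre- and postconditions of an event labelled $t$ form the multisets $\pre t$ and $t^\bullet$;
\item each event is causally preceded by only finitely many events.
\end{itemize}
Here causal precedence is the existence of a directed path. A process is \emph{finite} if it has finitely many events. A \emph{prefix} $P'\leq P$ consists of the initial conditions of $P$ and a causally downward closed set of events with their postconditions.
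\end{definition}

A \emph{swap} exchanges the outgoing arcs of two causally unrelated conditions with the same label. Swaps and label-preserving isomorphisms generate an equivalence~$\equiv_1^*$.

\begin{definition}[\cite{GGS21}]\rm
Write $P\sqsubseteq_1^\infty Q$ if for each finite $P''\leq P$ there are finite processes $P',Q'$ with $P''\leq P'\equiv_1^*Q'\leq Q$. A \emph{BD-process} is a class of the kernel of this preorder. BD-processes carry the induced partial order.
\end{definition}

\subsection{A characterisation by sets of firing sequences}

Let $\equiv$ be the equivalence on firing sequences generated by the \emph{transpositions} $\sigma tu\rho\equiv\sigma ut\rho$, where the step $\{t,u\}$ is enabled after $\sigma$. Write $\sigma\sqsubseteq\rho$ if $\sigma\alpha\equiv\rho$ for some $\alpha$. Equivalent sequences reach the same marking, so $\sqsubseteq$ is a preorder.

\begin{observation}\label{obs-ind}\rm
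If $\sigma_1,\dots,\sigma_k$ fire from markings whose sum is included in $M_0$, then all interleavings of these words are firing sequences, and they are equivalent.
\end{observation}
Indeed, each word can use its own share of the tokens, so the next letters of two different words always form an enabled step.

A \emph{linearisation} of a finite process is the sequence of labels of an enumeration of its events that respects causality. It is a firing sequence. If $P$ has linearisation $\sigma$ and $\sigma\alpha$ is a firing sequence, then $P$ has an extension with linearisation $\sigma\alpha$. The next lemma goes back to \cite{BD87}; see also \cite{GGS11}.

\begin{lemma}\label{lem-dict}\rm
Let $P,Q$ be finite processes with linearisations $\sigma,\rho$. Then $P\equiv_1^*Q$ iff $\sigma\equiv\rho$.
\end{lemma}
\begin{proof}
Two enumerations of one process are connected by exchanges of adjacent, causally unrelated events, and these are transpositions. If conditions $p,q$ can be swapped, an enumeration that begins with the causes of $p$ and $q$ respects causality both before and after the swap. This proves ``only if''.

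The two sides of a transposition linearise a common process. So it remains to compare two processes with the same linearisation. Identify their corresponding events, initial conditions and postconditions, and consider the first event whose preconditions differ. Both sets of preconditions are available just before this event, and the conditions available at that moment are causally unrelated. Swaps among them make the two sets agree, without affecting earlier events or the enumeration. Now repeat. \qed
\end{proof}

\begin{definition}\rm
A \emph{run} is a non-empty set of firing sequences that is downward closed and directed with respect to $\sqsubseteq$. For a process $P$, let $R(P)$ be the set of all $\sigma$ such that $\sigma\sqsubseteq\rho$ for a linearisation $\rho$ of a finite prefix of $P$.
\end{definition}
Runs are essentially the FS-runs of \cite{GGS11}. Since the finite prefixes of $P$ are directed, $R(P)$ is a run. Let $P'',Q'$ be finite processes with linearisations $\sigma,\rho$. By Lemma~\ref{lem-dict}, $\sigma\sqsubseteq\rho$ iff $P''\leq P'\equiv_1^*Q'$ for some $P'$. This gives:

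\begin{corollary}\label{cor-dict}\rm
$P\sqsubseteq_1^\infty Q$ iff $R(P)\subseteq R(Q)$. In particular, $P$ represents a largest BD-process iff $R(P)$ contains every firing sequence. \qed
\end{corollary}

\section{Conflicts in place/transition systems}\label{sec-conflict}

\begin{definition}[\cite{Gol86,GGS21}]\rm
A finite multiset $G$ of transitions is \emph{in conflict} at $M$ if $G$ is not enabled at $M$, although $G\res\{t\}$ is for each $t\in G$. A net is \emph{conflict-free} if this happens at no reachable marking, and \emph{binary-conflict-free} if it does not happen there with $|G|=2$. A net is a \emph{structural conflict net} if $t$ and $u$ have no common preplace whenever $\{t,u\}$ is enabled at a reachable marking.
\end{definition}
The last condition includes the case $t=u$. Hence the steps enabled at reachable markings of a structural conflict net are sets.

We shall apply the following diamond argument to several sets of firing sequences. It is a version of Keller's theorem \cite{Kel75}; similar arguments are used in \cite{GGS21}.

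\begin{definition}\rm
A prefix-closed set $L$ of firing sequences is \emph{commuting} if, whenever $\sigma t,\sigma u\in L$ and $t\neq u$, the step $\{t,u\}$ is enabled after $\sigma$, we have $\sigma tu\in L$, and $\sigma tu\rho\in L\Leftrightarrow\sigma ut\rho\in L$ for all $\rho$.
\end{definition}
The set of all firing sequences of a binary-conflict-free net is commuting.

\begin{lemma}\label{lem-keller}\rm
Let $L$ be commuting.
\begin{enumerate}
\item[(a)] Let $\sigma t,\sigma\rho\in L$. If $t$ occurs in $\rho$, then $\sigma t\sqsubseteq\sigma\rho$. Otherwise $\sigma\rho t\in L$.
\item[(b)] For $\sigma,\rho\in L$ there is a $\sigma\alpha\in L$ with $\rho\sqsubseteq\sigma\alpha$ and $\overline{\sigma\alpha}=\bar\sigma\cup\bar\rho$. In particular, $\bar\rho\subseteq\bar\sigma$ implies $\rho\sqsubseteq\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\sigma\sim\rho$ if $\sigma,\rho$ are equivalent members of $L$ with the same continuations in $L$. This relation is preserved by appending such a continuation.

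For (a) we show that $\sigma\rho t\sim\sigma t\rho$ if $t$ does not occur in $\rho$, and otherwise $\sigma\rho\sim\sigma t\rho'$, where $\rho'$ is $\rho$ without its first $t$. This is trivial if $\rho$ is empty or begins with $t$. If $\rho=u\rho_1$ with $u\neq t$, then $\sigma ut\in L$. Apply induction to $\sigma u$ and $\rho_1$, and use $\sigma ut\sim\sigma tu$.

For (b) we find, by induction on $\rho$, words with $\sigma\alpha\sim\rho\beta$ and $\overline{\sigma\alpha}=\bar\sigma\cup\bar\rho$. For empty $\rho$ take $\alpha$ empty and $\beta=\sigma$. Now pass from $\rho$ to $\rho t\in L$. If $t$ occurs in $\beta$, then $\sigma\alpha\sim\rho t\beta'$, and the union is unchanged since $\bar\sigma(t)>\bar\rho(t)$. Otherwise $\sigma\alpha t\sim\rho\beta t\sim\rho t\beta$, and the union gains one $t$. \qed
\end{proof}

\section{A net having a largest BD-process is confluent and well supplied}\label{sec-nec}

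\begin{definition}\rm
A \emph{source} of a place $s$ is a finite set $X\subseteq S$ such that some word fires from $M_0\res X$ and leaves a token on $s$. For an infinite cardinal $\kappa$, a set $Z\subseteq S$ \emph{$\kappa$-supplies} $s$ if it includes $\kappa$ pairwise disjoint sources of $s$. A net is
\begin{itemize}
\item \emph{well supplied} if every place $s$ of uncountable degree is $\deg(s)$-supplied by $S$;
\item \emph{confluent} if any two firing sequences have a common $\sqsubseteq$-upper bound.
\end{itemize}
\end{definition}
Sources are non-empty. A set $Z$ $\kappa$-supplies $s$ iff $Z\setminus Y$ includes a source of $s$ for every $Y$ with $|Y|<\kappa$. In one direction, $Y$ meets at most $|Y|$ members of a disjoint family. In the other, the sources can be chosen one by one, as fewer than $\kappa$ finite sets have a union of size less than $\kappa$. Choosing finitely many disjoint sources and concatenating their words, we also obtain:

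\begin{observation}\label{obs-collect}\rm
Let $Z$ $\kappa$-supply each place of a finite set $W$, let $|Y|<\kappa$, and let $k\in\mathbb N$. Then there are a finite $X\subseteq Z\setminus Y$ and a word that fires from $M_0\res X$ and leaves at least $k$ tokens on each place of $W$.
\end{observation}

\begin{theorem}\label{thm-nec}\rm
If $N$ has a largest BD-process, then $N$ is confluent and well supplied.
\end{theorem}
\begin{proof}
Let $R(P)$ contain every firing sequence. As $R(P)$ is directed, $N$ is confluent.

Let $\kappa=\deg(s)$ be uncountable and let $|Y|<\kappa$. Every neighbour of $s$ labels an event of $P$, and a condition is adjacent to at most two events. So at least $\kappa$ conditions are labelled $s$. Every node of $P$ has finitely many neighbours, so the connected components of $P$ are countable. Each place labels finitely many initial conditions. Hence the components that contain an initial condition with a label in $Y$ have at most $\max(|Y|,\aleph_0)<\kappa$ nodes in total.

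Choose a condition $c$ labelled $s$ in another component. Let $X$ be the set of labels of the initial conditions that precede or equal $c$. Firing the events that precede $c$ shows that $X$ is a source of $s$, and $X\cap Y=\emptyset$. \qed
\end{proof}

For example, let $s$ carry two tokens and be on a self-loop with uncountably many transitions, each of which also has a marked preplace of its own. This net is binary-conflict-free, and hence confluent. Every source of $s$ contains $s$, so the net has no largest BD-process. That such nets exist was shown in \cite{GGS22}.

\section{A confluent, well supplied net has a largest BD-process}\label{sec-suf}

In this section $N$ is confluent and well supplied. We divide its transitions into countable parts, and give each part its own share of the initial marking. We then build one process from each share, and show that their union is largest.

\subsection{Dividing the net into countable cells}

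\begin{definition}\rm
Let $U\subseteq T$ and $Z\subseteq S$. A place is \emph{private} to $(U,Z)$ if it belongs to $Z$ and all its neighbours belong to $U$. The pair $(U,Z)$ is a \emph{cell} if each neighbour of a transition in $U$ is private or is $\max(|U|,\aleph_0)$-supplied by $Z$.
\end{definition}
Trivially $(T,S)$ is a cell. Note that the words witnessing a supply may use transitions outside $U$.

\begin{lemma}\label{lem-private}\rm
If $s$ is private to a cell $(U,Z)$ and has uncountable degree $\kappa$, then $Z$ $\kappa$-supplies $s$.
\end{lemma}
\begin{proof}
Let $|Y|<\kappa$. As $N$ is well supplied, some $\sigma$ fires from $M_0\res(S\setminus Y)$ and leaves a token on $s$. Put $\sigma'=\sigma\res U$. Let $B$ be the set of private places in $\pl(\sigma')\cup\{s\}$, and let $X=B\setminus Y$. The deleted letters have no neighbours in $B$. So, starting from $M_0\res X$, the word $\sigma'$ never lacks a token on $B$, and it leaves one on $s$.

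The other places of $\pl(\sigma')$ are $\kappa$-supplied by $Z$, because $\kappa\leq|U|$. Observation~\ref{obs-collect} gives a finite $X'\subseteq Z\setminus(X\cup Y)$ and a word $\tau$ that fires from $M_0\res X'$ and leaves on these places all the tokens that $\sigma'$ consumes from them. Then $\tau\sigma'$ shows that $X\cup X'\subseteq Z\setminus Y$ is a source of $s$. \qed
\end{proof}

\begin{lemma}\label{lem-cells}\rm
For each cell $(U,Z)$ there is a family of cells $(U_i,Z_i)$ such that the $U_i$ are countable and pairwise disjoint with union $U$, and the $Z_i$ are pairwise disjoint subsets of $Z$.
\end{lemma}
\begin{proof}
We use induction on $\kappa=|U|$ and a closure argument in the style of L\"owenheim and Skolem. The countable case is trivial, so let $\kappa$ be uncountable. Write $U=\{t_\xi\mid\xi<\kappa\}$ and $\mu_\xi=\max(|\xi|,\aleph_0)$, so that $\mu_\xi<\kappa$. Enumerate the neighbours of each place $s$ private to $(U,Z)$ in order type $\deg(s)$.

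We define increasing sets $A_\xi\subseteq U\cup S$ for $\xi<\kappa$. Let $A_0=\emptyset$, and take unions at limits. Let $A_{\xi+1}$ be the least superset of $A_\xi\cup\{t_\xi\}$ that contains
\begin{enumerate}
\item with each transition, all its neighbours;
\item with each place private to $(U,Z)$, its neighbours of index less than $\max(\xi+1,\omega)$;
\item with each place $s$ that is $\mu_\xi$-supplied by $Z\setminus A_\xi$, all places in one chosen family of $\mu_\xi$ disjoint sources of $s$ within $Z\setminus A_\xi$.
\end{enumerate}
Each rule adds at most $\mu_\xi$ nodes per node, so $|A_\xi|\leq\mu_\xi$ by induction. Every $A_\xi$ is closed under rule 1. With each private place $s$, it contains the neighbours of index less than $\max(\xi,\omega)$; at a limit this holds because $s$ belongs to all sufficiently late earlier sets. Thus it contains all neighbours of $s$ if $\deg(s)\leq\mu_\xi$.

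Put $U_\xi=U\cap(A_{\xi+1}\setminus A_\xi)$ and $Z_\xi=Z\cap(A_{\xi+1}\setminus A_\xi)$. Then $|U_\xi|\leq\mu_\xi$. We claim that $(U_\xi,Z_\xi)$ is a cell. Let $s$ be a neighbour of some $t\in U_\xi$, so that $s\in A_{\xi+1}$.

Suppose first that $s$ is private to $(U,Z)$ and $\deg(s)\leq\mu_\xi$. Then all neighbours of $s$ are in $A_{\xi+1}$. We have $s\notin A_\xi$, since otherwise $t\in A_\xi$. By rule 1, no neighbour of $s$ is in $A_\xi$. Hence $s$ is private to $(U_\xi,Z_\xi)$.

In all other cases $Z$ includes more than $\mu_\xi$ disjoint sources of $s$, by Lemma~\ref{lem-private} or by the definition of a cell. At most $\mu_\xi$ of them meet $A_\xi$. So rule 3 applies, and $Z_\xi$ $\mu_\xi$-supplies $s$. This proves the claim.

The $U_\xi$ are disjoint with union $U$, and the $Z_\xi$ are disjoint. Now apply the induction hypothesis to each $(U_\xi,Z_\xi)$. \qed
\end{proof}

\subsection{Ignoring the shared places}

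Fix cells $(U_i,Z_i)_{i\in I}$ obtained from $(T,S)$ by Lemma~\ref{lem-cells}. Let $V$ be the set of places that are private to one of them, and call the other places \emph{shared}. A neighbour of a transition in $U_i$ is private to cell $i$ if it lies in $V$, and is $\aleph_0$-supplied by $Z_i$ if it is shared.

Let $N_V$ be $N$ with the shared places deleted. It may have transitions without preplaces, which does not affect the definitions of $\equiv$ and $\sqsubseteq$, nor Observation~\ref{obs-ind}. We call its firing sequences \emph{$V$-sequences}, and write $\equiv_V$ and $\sqsubseteq_V$ for its relations. Firing sequences of $N$ are $V$-sequences, and $\sigma\sqsubseteq\rho$ implies $\sigma\sqsubseteq_V\rho$.

In $N_V$, transitions of different cells have no common neighbour, and can always be transposed. Hence $\sigma$ is a $V$-sequence iff every $\sigma\res U_i$ is one, and
\begin{equation}\label{eq-product}
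\sigma\sqsubseteq_V\rho\quad\Longleftrightarrow\quad \sigma\res U_i\sqsubseteq_V\rho\res U_i\ \mbox{ for all }i\in I.
\end{equation}

Say that $\tau$ \emph{pads} a word $\rho$ if, for some $X$ disjoint from $\pl(\rho)$, it fires from $M_0\res X$ and leaves at least $\pre{\bar\rho}(s)$ tokens on each shared place $s$. By Observation~\ref{obs-collect}, every word can be padded.

\begin{lemma}\label{lem-pad}\rm
Let $\tau$ pad a $V$-sequence $\rho$.
\begin{enumerate}
\item[(a)] $\tau\rho$ is a firing sequence of $N$, and $\rho\sqsubseteq_V\tau\rho$.
\item[(b)] If $\sigma$ is a firing sequence of $N$ and $\sigma\sqsubseteq_V\rho$, then $\sigma\sqsubseteq\tau\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fire $\tau$ from $M_0$. Each place of $\pl(\rho)$ now has at least its initial number of tokens, and each shared place has enough for all letters of $\rho$ together. So for every $V$-sequence $\rho'$ that is a permutation of $\rho$, the word $\tau\rho'$ is a firing sequence of $N$. Moreover, each transposition of $\rho'$ in $N_V$ gives a transposition of $\tau\rho'$ in $N$.

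Observation~\ref{obs-ind} yields $\rho\tau\equiv_V\tau\rho$, which completes (a). For (b), let $\sigma\alpha\equiv_V\rho$. Then $\tau\sigma\alpha\equiv\tau\rho$ by the above, and $\sigma\tau\equiv\tau\sigma$ by Observation~\ref{obs-ind}. \qed
\end{proof}

\begin{corollary}\label{cor-confl}\rm
$N_V$ is confluent.
\end{corollary}
\begin{proof}
Given $V$-sequences $\sigma$ and $\rho$, let $\tau$ pad the word $\sigma\rho$. Then $\tau$ pads both. By Lemma~\ref{lem-pad}(a), $\tau\sigma$ and $\tau\rho$ are firing sequences of $N$, and a common upper bound of these in $N$ is a common upper bound of $\sigma$ and $\rho$ in $N_V$. \qed
\end{proof}

\subsection{Constructing the process}

\begin{theorem}\label{thm-suf}\rm
If $N$ is confluent and well supplied, then $N$ has a largest BD-process.
\end{theorem}
\begin{proof}
First fix $i\in I$. Let $\gamma_0,\gamma_1,\dots$ list the $V$-sequences over the countable alphabet $U_i$, with repetitions allowed. Let $W_0\subseteq W_1\subseteq\cdots$ be finite sets whose union is the set of shared neighbours of transitions in $U_i$. We construct words $\rho_n$ that fire from $M_0\res Z_i$, starting with the empty word $\rho_0$.

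Given $\rho_n$, Corollary~\ref{cor-confl} yields a $V$-sequence $\rho_n\alpha_n$ with $\gamma_n\sqsubseteq_V\rho_n\alpha_n$. By (\ref{eq-product}) we may take $\alpha_n\in U_i^*$. By Observation~\ref{obs-collect}, choose a finite set
\[X_n\subseteq Z_i\setminus\big(\pl(\rho_n\alpha_n)\cup X_0\cup\dots\cup X_{n-1}\big)\]
and a word $\tau_n$ that fires from $M_0\res X_n$, leaving at least $\pre{\bar\alpha_n}(s)$ tokens on each shared place $s$, and at least $n$ tokens on each place of $W_n$. Put
\[\rho_{n+1}=\rho_n\tau_n\alpha_n.\]
This word fires from $M_0\res Z_i$. Indeed, $\rho_n$ fires from $M_0\res(Z_i\setminus X_n)$, and $\tau_n$ from $M_0\res X_n$. The shared preplaces of the letters of $\alpha_n$ are served by $\tau_n$. Their other preplaces lie in $Z_i\setminus X_n$, and so hold at least as many tokens as they do after $\rho_n$ in $N_V$. Furthermore, Observation~\ref{obs-ind} gives $\rho_{n+1}\equiv_V\rho_n\alpha_n\tau_n$, whence
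\begin{equation}\label{eq-cofinal}
\gamma_n\sqsubseteq_V\rho_{n+1}.
\end{equation}

Do this for every $i$, and add $i$ as a first index. Build a process $P$ from a set of initial conditions as follows. For each $i$, append events for the increasing words $\rho_{i,0},\rho_{i,1},\dots$, using only initial conditions with labels in $Z_i$ and conditions produced earlier for the same $i$. As the $Z_i$ are disjoint, no condition is consumed twice, and each event has finitely many causes.

Let $\sigma$ be any firing sequence. By Corollary~\ref{cor-dict} it suffices to show that $\sigma\in R(P)$. Let $J_0$ be the finite set of those $i$ for which $U_i$ contains a letter of $\sigma$. By (\ref{eq-cofinal}) there is an $n$ with $\sigma\res U_i\sqsubseteq_V\rho_{i,n}$ for all $i\in J_0$. Let $\rho$ be a concatenation of these words $\rho_{i,n}$. Observation~\ref{obs-ind} gives $\rho_{i,n}\sqsubseteq\rho$, so $\sigma\sqsubseteq_V\rho$ by~(\ref{eq-product}).

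Choose a finite $J\supseteq J_0$ such that the $U_j$ with $j\in J$ contain all letters of $\rho$. For each $j$ the sets $X_{j,m}$ are pairwise disjoint. Hence for a sufficiently large $m\geq n$,
\begin{itemize}
\item the sets $X_{j,m}$ with $j\in J$ are disjoint from $\pl(\rho)$, and
\item each shared $s\in\pl(\rho)$ lies in some $W_{j,m}$ with $j\in J$, and $m\geq\pre{\bar\rho}(s)$.
\end{itemize}
So a concatenation $\tau$ of the $\tau_{j,m}$ with $j\in J$ pads $\rho$. Lemma~\ref{lem-pad}(b) gives $\sigma\sqsubseteq\tau\rho$.

Finally, the words $\rho_{j,m}$ and $\tau_{j,m}$ with $j\in J$ fire from pairwise disjoint parts of $M_0$, so all their interleavings are equivalent. One interleaving begins with $\tau\rho$. Another is a concatenation of the words $\rho_{j,m}\tau_{j,m}$, which linearises a finite prefix of $P$. Thus $\sigma\in R(P)$. \qed
\end{proof}

\section{A conflict-free net has a largest BD-process}\label{sec-cf}

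Say that $t$ \emph{competes for} its preplace $p$ if there are a reachable marking $M$ and a finite set $G\ni t$ of transitions, each enabled at $M$, with $\pre G(p)>M(p)$. Such a set $G$ is in conflict at $M$.

We use the $\Delta$-system lemma \cite[Chapter II]{Kun80}: if $\lambda$ is a regular uncountable cardinal, then any family of $\lambda$ finite sets has a subfamily of $\lambda$ members whose pairwise intersections are all equal.

\begin{lemma}\label{lem-delta}\rm
If only countably many transitions compete for each place, then $N$ is well supplied.
\end{lemma}
\begin{proof}
Let $\deg(s)$ be uncountable and $|Y|<\deg(s)$. We must find a source of $s$ disjoint from $Y$. The successor cardinal $\lambda=\max(|Y|,\aleph_0)^+$ is regular and at most $\deg(s)$. Choose $\lambda$ distinct neighbours $t_\xi$ of $s$, and firing sequences $\sigma_\xi$ ending in $t_\xi$. Let $K_\xi$ consist of the letters of $\sigma_\xi$ and the places in $\pl(\sigma_\xi)$.

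By the $\Delta$-system lemma we may assume that $K_\xi\cap K_\eta=K$ whenever $\xi\neq\eta$. The \emph{petals} $K_\xi\setminus K$ are pairwise disjoint. A transition in $K$ has all its neighbours in $K$, because they lie in every $K_\xi$.

Discard each $\xi$ for which $t_\xi\in K$, or the petal meets $Y$, or the petal contains a transition that competes for a place of $K$. This removes fewer than $\lambda$ indices. Consider the remaining finite subnets $K_\xi$, with their arc weights, initial markings and words $\sigma_\xi$. They fall into countably many classes under isomorphisms that fix $K$ pointwise. So infinitely many lie in one class. Renumber these as $1,2,\dots$.

Let $X_j$ be the set of places in petal $j$, and $\tau_j$ the subword of $\sigma_j$ formed by the transitions in that petal. We claim that $\tau_1$ fires from $M_0\res X_1$. This suffices: $\tau_1$ ends in a neighbour of $s$, so $s$ is marked just before or just after its last letter, and $X_1$ is a source of $s$ disjoint from $Y$.

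Suppose the claim fails. Let $\sigma'_1u_1$ be the shortest prefix of $\sigma_1$ whose subword $\tau'_1u_1$ of petal transitions does not fire from $M_0\res X_1$. Transitions in $K$ do not touch $X_1$, so $u_1$ lacks a token on some place $p\in K$. That is, $\tau'_1$ fires from $M_0\res X_1$ and leaves $b$ tokens on $p$, where $F(p,u_1)\geq b+1$. Let $\sigma'_j,\tau'_j,u_j$ be the isomorphic copies, and let $M'_j$ be the marking after $\sigma'_j$. Then $M'_j$ enables $u_j$, and all $M'_j$ agree on the places of $K$.

Take $k>M'_1(p)$. By Observation~\ref{obs-ind}, $\sigma'_1\tau'_2\cdots\tau'_k$ is a firing sequence. Let $M$ be the marking after it. For $1\leq j\leq k$, the marking $M$ agrees with $M'_j$ on $X_j$. On the places of $K$ it is at least $M'_j$, since the words $\tau'_2,\dots,\tau'_k$ need no initial tokens there. Hence each of the distinct transitions $u_1,\dots,u_k$ is enabled at $M$. But
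\[M(p)=M'_1(p)+(k-1)b<k(b+1)\leq\sum_{j=1}^kF(p,u_j).\]
So $u_1$ competes for $p$, and petals containing such a transition were discarded. \qed
\end{proof}

\begin{theorem}\label{thm-cf}\rm
Let $N$ be a binary-conflict-free net in which only countably many transitions compete for each place. Then $N$ has a largest BD-process.

In particular, every conflict-free net has a largest BD-process.
\end{theorem}
\begin{proof}
$N$ is confluent by Lemma~\ref{lem-keller}(b) and well supplied by Lemma~\ref{lem-delta}. Apply Theorem~\ref{thm-suf}. In a conflict-free net no transition competes for any place. \qed
\end{proof}

\section{A net is conflict-free iff it has a largest C-process}\label{sec-C}

We turn to the converse implication. One might hope to obtain it from an equivalence finer than swapping. However, even isomorphism is too coarse.

\begin{proposition}\label{pr-nogo}\rm
There is a finite net with a conflict that has the following property. Let $f$ be a map from its GR-processes onto a partial order, such that $f$ identifies isomorphic processes and $P\leq Q$ implies $f(P)\leq f(Q)$. Then this partial order has a largest element.
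\end{proposition}
\begin{proof}
Take places $p,q,r,r'$ with $M_0=\{p,p,r,r'\}$, and transitions $t,u,v$ with
\[\pre t=\{p\},\quad t^\bullet=\{q\},\quad\pre u=\{q,r\},\quad\pre v=\{q,r'\},\quad u^\bullet=v^\bullet=\emptyset.\]
After one firing of $t$, the set $\{u,v\}$ is in conflict. Every process extends to one with two $t$-events, of which one supplies a $u$-event and the other a $v$-event. All such processes are isomorphic, so their common image is largest. \qed
\end{proof}

The choice in this net is whether $u$ or $v$ receives the \emph{first} token to arrive on $q$. A GR-process does not record this. We therefore let a process specify which steps it offers after each multiset of transition occurrences.

A \emph{move} is a pair $(\bar\sigma,G)$, where $\sigma$ is a firing sequence and $G$ is a possibly empty step enabled after $\sigma$. Let $\Mv(N)$ be the set of all moves. A \emph{path} of $D\subseteq\Mv(N)$ is a word $t_1\cdots t_n$ with $(\overline{t_1\cdots t_{i-1}},\{t_i\})\in D$ for all $i$. Paths are firing sequences. The \emph{content} of a set $L$ of words is the function $c:T\to\mathbb N\cup\{\infty\}$ with $c(t)=\sup_{\sigma\in L}\bar\sigma(t)$. The content of $D$ is that of its set of paths.

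\begin{definition}\rm
A \emph{schedule} is a set $D\subseteq\Mv(N)$ containing $(\emptyset,\emptyset)$ such that
\begin{enumerate}
\item[(S1)] if $(x,G)\in D$, then $x=\bar\sigma$ for a path $\sigma$ of $D$;
\item[(S2)] if $(x,G+H)\in D$, then $(x,G)\in D$ and $(x+G,H)\in D$;
\item[(S3)] if $(x,G)\in D$ and $(x,H)\in D$, then $(x,G\cup H)\in D$.
\end{enumerate}
A \emph{collective process}, or \emph{C-process}, is a schedule that is maximal under inclusion among the schedules with the same content. C-processes are ordered by inclusion.
\end{definition}
By (S2), firing part of an offered step does not withdraw the rest. By (S3), all choices have been resolved. Maximality says that no more freedom can be given to the same transition occurrences. The definition mentions only the enabled steps of the net, so it cannot distinguish tokens in one place.

The paths of a schedule $D$ form a commuting set. This follows from (S3) and (S2), and because the continuations of a path $\sigma$ depend only on $\bar\sigma$. By Lemma~\ref{lem-keller}(b), their $\sqsubseteq$-downward closure $R(D)$ is a run. It has the same content as $D$.

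\begin{theorem}\label{thm-C}\rm
For every net $N$ the following are equivalent.
\begin{enumerate}
\item[(i)] $N$ is conflict-free.
\item[(ii)] $N$ has a largest C-process.
\item[(iii)] $N$ has exactly one maximal C-process.
\end{enumerate}
\end{theorem}
\begin{proof}
The union of a non-empty chain of schedules is a schedule. By Zorn's lemma every schedule lies in a maximal schedule, which is a C-process. Hence the maximal C-processes are the maximal schedules, and both (ii) and (iii) say that there is a largest schedule.

Every move $(\bar\sigma,G)$ belongs to a schedule. Take the moves $(\bar\rho,\emptyset)$ and $(\bar\rho,\{t\})$ for the prefixes $\rho t$ of $\sigma$, together with all $(\bar\sigma+H,H')$ with $H+H'\subseteq G$. So there is a largest schedule iff $\Mv(N)$ is a schedule.

The set $\Mv(N)$ always satisfies (S1) and (S2). Suppose that $N$ is conflict-free, and that $G,H$ are enabled at a reachable marking. Each $(G\cup H)\res\{t\}$ is included in $G$ or in $H$, and so is enabled. Thus $G\cup H$ is enabled, and (S3) holds. Conversely, (S3) excludes conflicts, since a step $G$ is the union of its restrictions $G\res\{t\}$. \qed
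\end{proof}

\begin{example}
Ochma\'nski's net \cite[Figure 2]{GGS21} has a place $p$ with two tokens and an empty place $q$. Each of $a,b,c$ moves a token from $p$ to $q$, and $d$ moves one back. Further preplaces let each transition fire at most once.

Let $D_c$ be the schedule in which $c$ waits for $d$. It offers $\{a,b\}$ initially, $\{b,d\}$ after $\{a\}$, $\{a,d\}$ after $\{b\}$, and $\{d\}$ after $\{a,b\}$. Once $d$ has occurred, it offers all remaining transitions. In each case all substeps are offered too. Define $D_a$ and $D_b$ symmetrically. These three schedules are incomparable.

Suppose that in some schedule each of $a,b,c$ occurs in a path without $d$. Lemma~\ref{lem-keller}(b) then yields a path without $d$ containing all three, which is impossible. So every schedule lies in $D_a$, $D_b$ or $D_c$. The net thus has exactly three maximal C-processes, one for each way to resolve its initial conflict.
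\end{example}

\begin{remark}
A schedule $D$ has an explicit causal structure. For $(x,\emptyset)\in D$, say that $x$ \emph{releases} the $k$th occurrence of $t$ if $(x+G)(t)\geq k$ for some $(x,G)\in D$. If also $(x,\{u\})\in D$, then (S3) and (S2) give $(x+\{u\},(G\cup\{u\})-\{u\})\in D$, so $x+\{u\}$ releases the same occurrence. By Lemma~\ref{lem-keller}(b), so does every $y\supseteq x$ with $(y,\emptyset)\in D$. The minimal multisets that release an occurrence are its alternative sets of causes, as in general event structures \cite{Win87}. In $D_c$ above, $d$ is caused by $a$ or by $b$, and the process does not choose between them.
\end{remark}

\section{C-processes agree with BD-processes on structural conflict nets and conflict-free nets}\label{sec-cons}

Theorem~\ref{thm-C} follows quickly from the definition of a schedule. To justify that definition, we now show that it gives back the whole partial order of BD-processes on the two classes of nets in the title of this section.

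\begin{lemma}\label{lem-sc}\rm
Let $R$ be a run of a structural conflict net. If $\sigma t,\sigma u\in R$ and $t\neq u$, then $t,u$ have no common preplace and $\sigma tu\in R$. Consequently $R$ is commuting.
\end{lemma}
\begin{proof}
A transposition never exchanges two consumers of one place. So for each place $p$, the subword of consumers of $p$ is invariant under $\equiv$. By directedness, $\sigma t\alpha\equiv\sigma u\beta\in R$ for some $\alpha,\beta$. For each preplace $p$ of $u$, the first consumer of $p$ in $t\alpha$ is therefore $u$. Hence $\alpha=\alpha_1u\alpha_2$, where no letter of $t\alpha_1$ shares a preplace with $u$. As $u$ is enabled after $\sigma$, it stays enabled during $t\alpha_1$ and can be transposed with each of these letters. Thus $\sigma tu\sqsubseteq\sigma t\alpha$, and $\sigma tu\in R$. The last assertion follows because $R$ is closed under $\equiv$. \qed
\end{proof}

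In the next two lemmas, $N$ is a structural conflict net or a conflict-free net, and $R$ is a run of $N$ with content $c$. By directedness, each finite multiset $x\leq c$ is included in $\bar\sigma$ for some $\sigma\in R$. For conflict-free $N$, Lemma~\ref{lem-keller}(b) therefore gives
\begin{equation}\label{eq-content}
R=\{\rho\mid\rho\mbox{ is a firing sequence and }\bar\rho\leq c\}.
\end{equation}

\begin{lemma}\label{lem-real}\rm
$R=R(P)$ for some process $P$.
\end{lemma}
\begin{proof}
Let $N$ be conflict-free. Give each $t$ with $c(t)<\infty$ a new preplace of its own, with $c(t)$ tokens and arc weight $1$. The resulting net is conflict-free, and by (\ref{eq-content}) its firing sequences are the members of $R$. By Theorem~\ref{thm-cf} it has a process whose run has content $c$. Erasing the conditions labelled by new places gives a process $P$ of $N$ with the same events. So $R(P)$ has content $c$, and $R(P)=R$ by~(\ref{eq-content}).

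For a structural conflict net we adapt the proof of \cite[Theorem 2]{GGS21}. By Zorn's lemma there is a $\leq$-maximal process $P$ with $R(P)\subseteq R$; nodes may be drawn from a fixed set larger than any process of $N$. Suppose $R(P)\neq R$. Choose $\sigma\in R(P)$ with $\sigma t\in R\setminus R(P)$, and let $\sigma\alpha\equiv\rho$, where $\rho$ linearises a finite $P_0\leq P$.

Let $\rho\beta\in R(P)$. Then $t$ does not occur in $\alpha\beta$, since otherwise Lemma~\ref{lem-keller}(a), applied to $R$, would give $\sigma t\sqsubseteq\sigma\alpha\beta\in R(P)$. The same lemma now gives $\sigma\alpha\beta t\in R$, and so $\rho\beta t\in R$.

If $u$ labels an event of $P$ outside $P_0$, then $\rho\beta u\in R(P)$ for some $\beta$. By the previous paragraph, $u\neq t$ and $\rho\beta t\in R$. By Lemma~\ref{lem-sc}, $u$ and $t$ share no preplace. Hence the conditions that $P_0$ leaves on the preplaces of $t$ are never consumed in $P$. They suffice for $t$, as $\rho t\in R$, so we can extend $P$ by a $t$-event. Every finite prefix of this extension lies in one that has a linearisation $\rho\beta t$ with $\rho\beta\in R(P)$. So its run is included in $R$, contradicting maximality. \qed
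\end{proof}

\begin{lemma}\label{lem-sched}\rm
Among the schedules all of whose paths lie in $R$ there is a largest one, $D_R$. Its set of paths is $R$.
\end{lemma}
\begin{proof}
If $N$ is conflict-free, take all moves $(x,G)$ with $x+G\leq c$. The assertions follow from (\ref{eq-content}) and the fact that $\Mv(N)$ is a schedule.

If $N$ is a structural conflict net, take all $(\bar\sigma,G)$ such that $\sigma\in R$ and $G$ is a finite set with $\sigma t\in R$ for each $t\in G$. By Lemmas~\ref{lem-sc} and~\ref{lem-keller}(b), members of $R$ with the same multiset of letters are equivalent. So the condition on $G$ depends only on $\bar\sigma$. It follows that the paths are the members of $R$, and that (S1) and (S3) hold. By Lemma~\ref{lem-sc} the members of $G$ have pairwise disjoint presets, so these pairs are moves. That lemma also gives $\sigma tu\in R$ for distinct $t,u\in G$, and (S2) follows by iteration. Finally, let $D$ be a schedule whose paths lie in $R$, and let $(\bar\sigma,G)\in D$ with $\sigma$ a path. Then $G$ is a set, and $\sigma t$ is a path for each $t\in G$. Hence $(\bar\sigma,G)\in D_R$. \qed
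\end{proof}

\begin{theorem}\label{thm-cons}\rm
Let $N$ be a structural conflict net or a conflict-free net. Then $P\mapsto D_{R(P)}$ induces an order isomorphism from the BD-processes of $N$ onto its C-processes.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor-dict} and Lemma~\ref{lem-real}, $P\mapsto R(P)$ induces an order isomorphism from BD-processes onto runs. By Lemma~\ref{lem-sched}, $R\subseteq R'$ iff $D_R\subseteq D_{R'}$. It remains to show that the C-processes are exactly the schedules $D_R$.

A C-process $D$ is included in $D_{R(D)}$, which has the same content, so the two are equal. Conversely, let $D\supseteq D_R$ be a schedule with the same content as $R$. For each path $\rho$ of $D$ there is a $\sigma\in R$ with $\bar\rho\subseteq\bar\sigma$. Both are paths of $D$, so $\rho\sqsubseteq\sigma$ by Lemma~\ref{lem-keller}(b), and $\rho\in R$. Thus $D\subseteq D_R$, and $D_R$ is a C-process. \qed
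\end{proof}

\section{Conclusion}

A net has a largest BD-process exactly when it is confluent and well supplied, and every conflict-free net has both properties. For an equivalence with conflict-freeness on all nets, one has to go beyond quotients of GR-processes. C-processes achieve this equivalence, and change nothing on structural conflict nets or on conflict-free nets.

The price is that a firing sequence need not determine a C-process. In Ochma\'nski's net, $adbc$ is a path of both $D_b$ and $D_c$, since it does not show which of $b$ and $c$ was made to wait for $d$. We have not considered branching time. It remains to be seen whether there is a useful unfolding with one branch for each maximal C-process.

\end{document}
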